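\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb,mathtools,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\TB}{\mathcal{T}^{\mathrm{B}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ddeg}{\mathrm{ddeg}}
\newcommand{\ddegB}{\mathrm{ddeg}^{\mathrm{B}}}
\newcommand{\rowB}{\mathrm{row}^{\mathrm{B}}}
\newcommand{\uni}{\mathrm{uni}}
\newcommand{\wt}{\mathrm{wt}}

\title[Signed measures, the CDE property, and rowmotion]{Signed measures, the toggle CDE property, and birational rowmotion}
\author{Claude}
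\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hopkins proved that birational rowmotion exhibits the \emph{antichain cardinality homomesy} on any poset whose lattice of order ideals is \emph{toggle CDE}, provided each element has at most two upper covers and at most two lower covers. We give a short proof of this theorem. It turns each positive labeling of the poset into a signed measure on order ideals, so that a birational orbit becomes a toggle-symmetric measure, to which the toggle CDE hypothesis applies directly. Either one of the two conditions on covers suffices. We also verify the hypothesis for \emph{minuscule posets} and \emph{root posets of coincidental type}, obtaining both families from a single identity of Rush.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Choose an order ideal of a finite poset $P$ at random. The distribution used is called \emph{toggle-symmetric} if every $p\in P$ has the same chance of being addable to the order ideal as of being removable from it. For some posets, the expected number of maximal elements of the order ideal takes the same value $\delta$ under all toggle-symmetric distributions. The lattice $J(P)$ of order ideals is then called \emph{toggle CDE (tCDE)}. This notion~\cite{CHHM,Hop17} strengthens the coincidental down-degree expectations (CDE) property of Reiner, Tenner, and Yong~\cite{RTY}.

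The tCDE property has a dynamical consequence. Striker~\cite{Striker} noticed that the uniform distribution on an orbit of the \emph{rowmotion} operator on $J(P)$ is toggle-symmetric. So when $J(P)$ is tCDE, the number of maximal elements averages to $\delta$ on every orbit. In the language of Propp and Roby~\cite{PR}, this is the \emph{antichain cardinality homomesy}.

Einstein and Propp~\cite{EP} lifted rowmotion to a \emph{birational} map on labelings of $P$ by positive real numbers. Birational statements imply their combinatorial counterparts, and are usually much stronger. Nevertheless, Hopkins~\cite[Theorem~4.43]{Hop19} showed that the tCDE property implies the birational antichain cardinality homomesy, as long as each element of $P$ has at most two upper and at most two lower covers. He thereby obtained this homomesy for all minuscule posets and all root posets of coincidental type.

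Hopkins's proof has four steps. A duality argument converts the tCDE property into a linear relation among toggleability statistics~\cite[Proposition~3.6]{Hop19}. A triangulation extends the relation to the order polytope~\cite[Lemma~4.30]{Hop19}. The resulting piecewise-linear expression is expanded, its coefficients are determined by restricting to faces of the polytope, and they are matched with the exponents in a birational expression~\cite[Lemma~4.41]{Hop19}. Finally, a product telescopes along the orbit~\cite[Lemma~4.42]{Hop19}. Defant, Hopkins, Poznanovi\'c, and Propp~\cite[Lemma~4.9]{DHPP} later applied this lifting principle to many more statistics, under the same two conditions on covers. For the rectangle there is also a proof by Joseph and Roby~\cite{JR}, which is specific to that poset.

In this paper we move the labeling down to the combinatorial level, instead of moving a relation up to the birational level. By solving a unitriangular linear system, we attach to each positive labeling $f$ a \emph{signed} measure $\mu_f$ on $J(P)$ whose expected toggleability statistics are the logarithms of the birational toggleability statistics of $f$. Checking this takes only inclusion--exclusion for two events. The sum of the $\mu_f$ over an orbit is toggle-symmetric, and the theorem follows just as it does for order ideals. We need no linear relation, polytope, or piecewise-linear map, and we use only one of the two conditions on covers. From Hopkins's proof we keep the telescoping step, the identity $\frac1x+\frac1y=\frac{x+y}{xy}$, and the idea of perturbing the uniform distribution.

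So that the main application does not rest on the results of~\cite{Hop19}, we also prove the tCDE property for the two families of examples. For minuscule posets we follow Rush~\cite{Rush}. The root posets of coincidental type were treated in~\cite[Theorem~3.8]{Hop19} by four separate arguments. We treat them together, by restricting Rush's identity to the upper half of a minuscule poset.

Section~\ref{sec:background} sets up the posets, Section~\ref{sec:cde} concerns the tCDE property, and Section~\ref{sec:rowmotion} concerns rowmotion. The main result is Theorem~\ref{thm:main}, and its proof uses only Proposition~\ref{prop:signed} and Lemma~\ref{lem:measure}. Sections~\ref{sec:posets} and~\ref{sec:cde_examples} are needed only for the examples in Corollary~\ref{cor:main}.

\section{Background} \label{sec:background}

\subsection{Posets and order ideals}

Our posets are finite and nonempty, and our terminology is that of~\cite[Chapter~3]{EC1}. We write $q\lessdot p$ when $p$ covers $q$, and then call $p$ an \emph{upper cover} of $q$ and $q$ a \emph{lower cover} of $p$. The dual of $P$ is $P^*$, and $\widehat{P}$ is $P$ with a new least element $\widehat{0}$ and a new greatest element $\widehat{1}$ adjoined. The $n$-element chain is $[n]$. If all maximal chains of $P$ have the same length $r(P)$, then $P$ is \emph{graded}, and $r(p)\in\{0,\ldots,r(P)\}$ denotes the rank of $p$.

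The order ideals of $P$, ordered by inclusion, form the distributive lattice $J(P)$. They correspond bijectively to the antichains of $P$ via $I\mapsto\max(I)$. The \emph{down-degree} of $I$ in $J(P)$ is $\ddeg(I)=\#\max(I)$, which is also known as its \emph{antichain cardinality}.

\subsection{Minuscule posets and root posets of coincidental type} \label{sec:posets}

Let $\Phi$ be an irreducible simply laced root system whose roots have squared length $2$. Denote its Weyl group by $W$, its simple roots by $\beta_i$, and its fundamental weights by $\varpi_i$, so that the $\beta_i$ and the $\varpi_i$ are dual bases. A nonzero dominant weight $\lambda$ is \emph{minuscule} if its inner product with every root lies in $\{-1,0,1\}$. Order the orbit $W\lambda$ by declaring $\nu\le\nu'$ when $\nu-\nu'$ is a nonnegative integer combination of simple roots.

\begin{thm} \label{thm:proctor}
For each minuscule weight $\lambda$ there is a graded poset $P_\lambda$, with a coloring $\kappa$ of its elements by the indices of the simple roots, such that each color class is a chain and
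\[ \wt(I)\coloneqq\lambda-\sum_{p\in I}\beta_{\kappa(p)} \]
defines a poset isomorphism $J(P_\lambda)\to W\lambda$.
\end{thm}

This standard description is due to Proctor~\cite[Theorem~11]{Proctor}; see also~\cite[\S3]{Okada}. The $P_\lambda$ are the \emph{minuscule posets}. (Root systems that are not simply laced yield no further posets.) They are the rectangles, the shifted staircases, the propellers, and one poset each for $E_6$ and $E_7$. Their Hasse diagrams all lie in the square grid, so each element has at most two upper covers.

If $r(P_\lambda)=2k$ is even, we call the order filter $\{p\in P_\lambda\colon r(p)\ge k\}$ the \emph{upper half} of $P_\lambda$. The \emph{root posets of coincidental type} are the posets of positive roots $\Phi^+(A_n)$ and $\Phi^+(B_n)\simeq\Phi^+(C_n)$, together with Armstrong's~\cite{Armstrong} posets $\Phi^+(H_3)$ and $\Phi^+(I_2(m))$. Each of them is an upper half:
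\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l|l}
\text{root poset} & \text{is the upper half of} & (\Phi,\lambda)\\ \hline
\Phi^+(A_n),\ n\ge1 & \text{the square } [n]\times[n] & (A_{2n-1},\varpi_n)\\
\Phi^+(B_n),\ n\ge2 & \text{the shifted staircase with $2n-1$ rows} & (D_{2n},\varpi_{2n})\\
\Phi^+(H_3) & \text{the $27$-element poset of type $E_7$} & (E_7,\varpi_7)\\
\Phi^+(I_2(m)),\ m\ge3 & \text{the propeller with $2m-2$ elements} & (D_m,\varpi_1)
\end{array}
\]
These identifications can be read off the Hasse diagrams in~\cite[Figures~2--4]{Hop19}. The last three appear, in dual form, in the work of Hamaker, Patrias, Pechenik, and Williams~\cite{HPPW}, who credit the $H_3$ case to Proctor. In every row of the table we have $-\lambda\in W\lambda$. Indeed, $-1\in W$ for $D_{2n}$ and $E_7$, while in the usual coordinates $\lambda=\frac12(1,\ldots,1,-1,\ldots,-1)$ in the first row and $\lambda=(1,0,\ldots,0)$ in the last.

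\section{The toggle CDE property} \label{sec:cde}

\subsection{Toggle-symmetric signed measures}

We say that $p\in P$ can be \emph{toggled into} $I\in J(P)$ if $p\in\min(P\setminus I)$, and \emph{toggled out of} $I$ if $p\in\max(I)$. The \emph{toggleability statistics} $\T_{p^+},\T_{p^-}\colon J(P)\to\{0,1\}$ are the respective indicator functions of these two conditions. Thus $\ddeg=\sum_{p\in P}\T_{p^-}$.

A \emph{signed measure} on $J(P)$ is any function $\mu\colon J(P)\to\R$. For $g\colon J(P)\to\R$ we write
\[ \E(\mu;g)\coloneqq\sum_{I\in J(P)}\mu(I)\,g(I), \]
and we call this an expectation even if $\mu$ is not a probability distribution. In particular, $\E(\mu;1)$ is the total mass of $\mu$.

\begin{definition}
A signed measure $\mu$ is \emph{toggle-symmetric} if $\E(\mu;\T_{p^+})=\E(\mu;\T_{p^-})$ for each $p\in P$. The lattice $J(P)$ is \emph{tCDE with edge density $\delta$} if $\E(\mu;\ddeg)=\delta$ for every toggle-symmetric probability distribution $\mu$.
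\end{definition}

The uniform distribution $\uni$ on $J(P)$ is toggle-symmetric, since $I\mapsto I\cup\{p\}$ is a bijection from the support of $\T_{p^+}$ to the support of $\T_{p^-}$. So $\delta$ is necessarily $\E(\uni;\ddeg)$, the ratio of edges to vertices in the Hasse diagram of $J(P)$. The uniform distribution also lets us dispense with positivity.

\begin{prop} \label{prop:signed}
If $J(P)$ is tCDE with edge density $\delta$, then $\E(\mu;\ddeg)=\delta\cdot\E(\mu;1)$ for every toggle-symmetric signed measure $\mu$.
\end{prop}

\begin{proof}
For large $t$, the measure $\mu+t\cdot\uni$ is a positive multiple of a toggle-symmetric probability distribution. So $\ddeg-\delta$ has expectation zero under both $\mu+t\cdot\uni$ and $\uni$, and hence under $\mu$.
\end{proof}

\subsection{The tCDE property for minuscule posets and their upper halves} \label{sec:cde_examples}

Fix a minuscule weight $\lambda$. For $p\in P_\lambda$ of color $i$, put
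\[ c_p\coloneqq\langle\lambda,\varpi_i\rangle-\#\{q<p\colon\kappa(q)=i\}. \]
The next lemma and its proof are due to Rush~\cite[\S3]{Rush}, building on work of Rush and Wang~\cite{RW}.

\begin{lemma} \label{lem:rush}
On $J(P_\lambda)$ we have
\begin{equation} \label{eq:rush}
\sum_{p}\bigl(c_p\,\T_{p^+}+(1-c_p)\,\T_{p^-}\bigr)=\langle\lambda,\lambda\rangle.
\end{equation}
\end{lemma}

\begin{proof}
Let $I\in J(P_\lambda)$ and $\nu=\wt(I)$. We have $\nu\mp\beta_i\in W\lambda$ if and only if $\langle\nu,\beta_i\rangle=\pm1$: compare lengths for one direction, and reflect for the other. So by Theorem~\ref{thm:proctor}, some $p$ of color $i$ can be toggled into $I$ exactly when $\langle\nu,\beta_i\rangle=1$, and out of $I$ exactly when $\langle\nu,\beta_i\rangle=-1$. Otherwise $\langle\nu,\beta_i\rangle=0$. Since color classes are chains, such a $p$ is unique, and
\begin{equation} \label{eq:coordinate}
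\langle\nu,\varpi_i\rangle=\langle\lambda,\varpi_i\rangle-\#\{q\in I\colon\kappa(q)=i\}=
\begin{cases} c_p&\text{if }\T_{p^+}(I)=1,\\ c_p-1&\text{if }\T_{p^-}(I)=1.\end{cases}
\end{equation}
Hence the left side of~\eqref{eq:rush} at $I$ equals $\sum_i\langle\nu,\beta_i\rangle\langle\nu,\varpi_i\rangle=\langle\nu,\nu\rangle=\langle\lambda,\lambda\rangle$.
\end{proof}

\begin{lemma} \label{lem:half}
Suppose that $-\lambda\in W\lambda$ and $r(P_\lambda)=2k$, and let $Q$ be the upper half of $P_\lambda$. Then~\eqref{eq:rush} also holds on $J(Q)$, with the sum taken over $p\in Q$.
\end{lemma}

\begin{proof}
Let $L=\{p\colon r(p)<k\}$ and $L'=\{p\colon r(p)\le k\}$. Negation is an anti-automorphism of $W\lambda\simeq J(P_\lambda)$. By Birkhoff's representation theorem it has the form $I\mapsto P_\lambda\setminus\iota(I)$ for an anti-automorphism $\iota$ of $P_\lambda$. As $\iota$ exchanges ranks $j$ and $2k-j$, we get $\wt(L')=-\wt(L)$, and so
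\[ 2\,\wt(L)=\wt(L)-\wt(L')=\sum_{r(q)=k}\beta_{\kappa(q)}. \]
Let $p\in\max(L)$ have color $i$, so that $\langle\wt(L),\beta_i\rangle=-1$. Every $q$ of rank $k$ can be toggled into $L$, so no such $q$ has color $i$. Therefore $\langle\wt(L),\varpi_i\rangle=0$, and~\eqref{eq:coordinate} gives $c_p=1$.

Now evaluate~\eqref{eq:rush} at $L\cup I$ for $I\in J(Q)$. An element $p\in L$ cannot be toggled in. It can be toggled out only if $p\in\max(L)$, and then its coefficient $1-c_p$ vanishes. An element of $Q$ has the same toggleability statistics at $L\cup I\in J(P_\lambda)$ as at $I\in J(Q)$. The lemma follows.
\end{proof}

\begin{thm} \label{thm:examples}
If $P$ is a minuscule poset or a root poset of coincidental type, then $J(P)$ is tCDE with edge density $\#P/(r(P)+2)$.
\end{thm}

\begin{proof}
By the two lemmas and the table in Section~\ref{sec:posets}, identity~\eqref{eq:rush} holds on $J(P)$. Under a toggle-symmetric distribution its left side has the same expectation as $\sum_p\T_{p^-}=\ddeg$, so $J(P)$ is tCDE. To find the edge density, take the uniform distribution on the order ideals $\{p\colon r(p)<j\}$ for $0\le j\le r(P)+1$. Each element can be toggled into exactly one of these and out of exactly one. So this distribution is toggle-symmetric, and its expected down-degree is $\#P/(r(P)+2)$.
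\end{proof}

Theorem~\ref{thm:examples} was originally proved case by case, over the course of~\cite{CHHM,Hop17,Hop19}. Above, the individual coincidental types enter only through the table. For $H_3$, the numbers $2c_p$ are the coefficients displayed in~\cite[Figure~6]{Hop19}.

\section{Rowmotion} \label{sec:rowmotion}

\subsection{Birational rowmotion}

We return to an arbitrary poset $P$. Fix $\alpha,\omega\in\R_{>0}$, and extend every labeling $f\in\R_{>0}^P$ to $\widehat{P}$ by $f(\widehat{0})=\alpha$ and $f(\widehat{1})=\omega$. Sums indexed by $q\lessdot p$ or $q\gtrdot p$ always run over $q\in\widehat{P}$.

Following Einstein and Propp~\cite{EP}, the \emph{birational toggle} at $p\in P$ replaces $f(p)$ by
\[ \frac{\sum_{q\lessdot p}f(q)}{f(p)\sum_{q\gtrdot p}1/f(q)} \]
and leaves the other labels alone. Each toggle is an involution. \emph{Birational rowmotion} $\rowB\colon\R_{>0}^P\to\R_{>0}^P$ applies every toggle once, going down a linear extension. As in~\cite{Hop19}, the birational toggleability and down-degree statistics are
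\[ \TB_{p^+}(f)\coloneqq\frac{f(p)}{\sum_{q\lessdot p}f(q)},\qquad
\TB_{p^-}(f)\coloneqq\frac{1}{f(p)\sum_{q\gtrdot p}1/f(q)},\qquad
\ddegB\coloneqq\prod_{p\in P}\TB_{p^-}. \]

When $p$ is toggled in the course of computing $g=\rowB(f)$, its upper covers already carry the labels of $g$, while its lower covers still carry those of $f$. So $g(p)\sum_{q\gtrdot p}1/g(q)=\sum_{q\lessdot p}f(q)/f(p)$, which is to say
\begin{equation} \label{eq:striker}
\TB_{p^-}(\rowB(f))=\TB_{p^+}(f).
\end{equation}
This is the birational form, used in~\cite{Hop19}, of Striker's observation~\cite{Striker}.

\subsection{The antichain cardinality homomesy}

We now construct the signed measure of a labeling.

\begin{lemma} \label{lem:measure}
Suppose that every element of $P$ has at most two upper covers, or that every element has at most two lower covers. Then for each $f\in\R_{>0}^P$ there is a signed measure $\mu_f$ on $J(P)$ with
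\[ \E(\mu_f;1)=\log\frac{\omega}{\alpha}\qquad\text{and}\qquad
\E(\mu_f;\T_{p^\pm})=\log\TB_{p^\pm}(f)\quad\text{for all }p\in P. \]
\end{lemma}

\begin{proof}
First assume the condition on upper covers. For an antichain $A$ of $P$, let $\chi_A\colon J(P)\to\{0,1\}$ be the indicator function of $A\subseteq I$. Put $f(A)=\sum_{a\in A}f(a)$ if $A\neq\varnothing$, and $f(\varnothing)=\alpha$. Define $\mu_f$ by
\begin{equation} \label{eq:measure}
\E(\mu_f;\chi_A)=\log\frac{\omega}{f(A)}\qquad\text{for every antichain }A.
\end{equation}
For $A=\max(I)$ the left side is $\mu_f(I)+\sum_{K\supsetneq I}\mu_f(K)$, so these equations have a unique solution, found by working from larger order ideals to smaller ones. The case $A=\varnothing$ gives the total mass.

Let $D$ be the set of lower covers of $p$ in $P$. Then $\T_{p^+}=\chi_D-\chi_{\{p\}}$, so
\[ \E(\mu_f;\T_{p^+})=\log\frac{f(p)}{f(D)}=\log\TB_{p^+}(f). \]

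Similarly, $\T_{p^-}=\chi_{\{p\}}-\psi$, where $\psi(I)$ indicates whether $I$ contains some upper cover of $p$. According as the set of upper covers of $p$ in $P$ is $\varnothing$, $\{a\}$, or $\{a,b\}$, the function $\psi$ is $0$, $\chi_{\{a\}}$, or $\chi_{\{a\}}+\chi_{\{b\}}-\chi_{\{a,b\}}$. By~\eqref{eq:measure}, its expectation is respectively
\[ \log 1,\qquad \log\frac{\omega}{f(a)},\qquad\text{or}\qquad\log\frac{\omega\,(f(a)+f(b))}{f(a)f(b)}. \]
In each case this is $\log\sum_{q\gtrdot p}\omega/f(q)$. Subtracting it from $\log(\omega/f(p))$ gives $\log\TB_{p^-}(f)$.

Under the condition on lower covers, apply the above to the labeling $1/f$ of $P^*$, with bottom value $1/\omega$ and top value $1/\alpha$, and identify $J(P^*)$ with $J(P)$ by complementation. This exchanges $p^+$ with $p^-$ in both the combinatorial and the birational statistics, and it preserves the ratio of top value to bottom value.
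\end{proof}

\begin{thm} \label{thm:main}
Suppose that every element of $P$ has at most two upper covers, or that every element has at most two lower covers. If $J(P)$ is tCDE with edge density $\delta$, then every finite orbit $\cO$ of $\rowB\colon\R_{>0}^P\to\R_{>0}^P$ satisfies
\[ \prod_{f\in\cO}\ddegB(f)=\Bigl(\frac{\omega}{\alpha}\Bigr)^{\delta\cdot\#\cO}. \]
\end{thm}

\begin{proof}
Let $\mu=\sum_{f\in\cO}\mu_f$. By Lemma~\ref{lem:measure} we have $\E(\mu;\T_{p^\pm})=\log\prod_{f\in\cO}\TB_{p^\pm}(f)$. Since $\rowB$ permutes $\cO$, equation~\eqref{eq:striker} shows that $\mu$ is toggle-symmetric. So by Proposition~\ref{prop:signed},
\[ \log\prod_{f\in\cO}\ddegB(f)=\E(\mu;\ddeg)=\delta\cdot\E(\mu;1)=\delta\cdot\#\cO\cdot\log\frac{\omega}{\alpha}.\qedhere \]
\end{proof}

When both conditions on covers hold, Theorem~\ref{thm:main} is~\cite[Theorem~4.43]{Hop19}. Its principal application is the following.

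\begin{cor} \label{cor:main}
Let $P$ be a minuscule poset or a root poset of coincidental type, and let $h=r(P)+2$. Then every finite orbit $\cO$ of $\rowB$ satisfies
\[ \prod_{f\in\cO}\ddegB(f)=\Bigl(\frac{\omega}{\alpha}\Bigr)^{\#P\cdot\#\cO/h}. \]
\end{cor}

\begin{proof}
Elements of a minuscule poset have at most two upper covers, and this property passes to order filters. Now combine Theorems~\ref{thm:examples} and~\ref{thm:main}.
\end{proof}

For minuscule posets the corollary applies to every orbit, because $\rowB$ has order $h$; see Okada~\cite{Okada}, who completed work of Grinberg and Roby.

\begin{example}
Let $P=[2]\times[2]$, with bottom label $w$, middle labels $x$ and $y$, and top label $z$. Naming elements by their labels, the measure $\mu_f$ is given by
\[
\renewcommand{\arraystretch}{2}
\begin{array}{c|cccccc}
\max(I)&\varnothing&\{w\}&\{x\}&\{y\}&\{x,y\}&\{z\}\\ \hline
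\exp\mu_f(I)&\dfrac{w}{\alpha}&\dfrac{xy}{w(x+y)}&\dfrac{x+y}{x}&\dfrac{x+y}{y}&\dfrac{z}{x+y}&\dfrac{\omega}{z}
\end{array}
\]
The six entries multiply to $\omega/\alpha$. The element $x$ can be toggled into the second and fourth order ideals, whose entries multiply to $x/w=\TB_{x^+}(f)$. It can be toggled out of the third and fifth, whose entries multiply to $z/x=\TB_{x^-}(f)$.
\end{example}

\begin{example}
The weaker hypothesis on covers admits new posets. Let $P$ be the ordinal sum of a three-element antichain $A$, a chain $x<y<z$, and the square $[3]\times[3]$, in that order. Every element has at most two upper covers, but $x$ has three lower covers. Put $c_p=\frac12$ on $A$ and $(c_x,c_y,c_z)=(0,\frac12,1)$, and on the square use the coefficients of Lemma~\ref{lem:rush}, for which $\langle\lambda,\lambda\rangle=\frac32$. An order ideal of $P$ is contained in $A$, or equals $A\cup\{x\}$, or equals $A\cup\{x,y\}$, or contains $z$. In each of the four cases the left side of~\eqref{eq:rush} equals $\frac32$. So $J(P)$ is tCDE, and Theorem~\ref{thm:main} applies with $\delta=\frac32$.
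\end{example}

\begin{remark}
The lifting principle of~\cite[Lemma~4.41]{Hop19} also follows from Lemma~\ref{lem:measure}, under either condition on covers. Given an identity $\sum_p(a_p\T_{p^+}+b_p\T_{p^-})=\delta$ on $J(P)$ with real coefficients, take its expectation under $\mu_f$ and exponentiate. The result is
\[ \prod_{p\in P}\TB_{p^+}(f)^{a_p}\,\TB_{p^-}(f)^{b_p}=(\omega/\alpha)^{\delta}. \]
\end{remark}

\begin{remark}
Definition~\eqref{eq:measure} is suggested by a familiar probability distribution. If $f\colon P\to[0,1]$ is order-preserving and $t$ is uniform in $[0,1]$, then the random order ideal $\{p\colon f(p)\le t\}$ contains a nonempty antichain $A$ with probability $1-\max_{a\in A}f(a)$. This distribution records the barycentric coordinates of $f$ in Stanley's triangulation of the order polytope~\cite{Stanley}, which is the triangulation Hopkins uses. Detropicalizing $1-\max_{a\in A}f(a)$ gives $\omega/f(A)$.

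The construction also shows why the number two appears. For three upper covers with labels $x,y,z$, inclusion--exclusion produces $\frac{(x+y)(x+z)(y+z)}{xyz(x+y+z)}$ where we would need $\frac1x+\frac1y+\frac1z$. These expressions have the same tropicalization, but they are not equal.
\end{remark}

\end{document}
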